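\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}

\def\a{\mathfrak{a}}
\def\R{{\bf R}}
\def\one{{\bf 1}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
A Short Proof of the Sharp Estimates of Radial Dunkl and Heat Kernels\\
in the Complex Case $A_n$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the two-sided estimate of Graczyk and Sawyer for the spherical functions of the flat complex symmetric spaces of type $A_n$. After a bounded shift of the spectral parameter, the Desnanot--Jacobi identity has no cancellation, and the estimate follows by induction. The same shift gives the estimate for all complex root systems.\\~\\
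Nous donnons une preuve courte de l'encadrement de Graczyk et Sawyer pour les fonctions sph\'eriques des espaces sym\'etriques plats complexes de type $A_n$. Apr\`es une translation born\'ee du param\`etre spectral, l'identit\'e de Desnanot--Jacobi ne pr\'esente plus de compensation, et l'encadrement s'obtient par r\'ecurrence. La m\^eme translation le fournit pour tous les syst\`emes de racines complexes.
\end{abstract}

\section{Introduction and notations}

For the multiplicity $k=1$, the $W$-invariant Dunkl kernel is given by an explicit alternating sum. Its size cannot be read off from this sum, whose terms cancel near the walls of the Weyl chamber. Graczyk and Sawyer \cite{GS1} determined that size for the root system $A_n$, uniformly in both variables, and deduced sharp bounds for the radial heat kernel.

We give a new proof of their theorem in Section \ref{An}. It uses two classical identities, the Harish-Chandra--Itzykson--Zuber formula and the Desnanot--Jacobi identity, and it quotes no estimate. Section \ref{other}, which is not needed for $A_n$, treats the other complex root systems.

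Let $G$ be a complex semisimple Lie group with maximal compact subgroup $K$ and Cartan subspace $\a$. We identify $\a$ with its dual by an invariant inner product. We denote by $\Sigma$ the root system, by $W$ the Weyl group, by $\a^+$ the open positive chamber and by $\gamma$ the number of positive roots. We set $\pi(X)=\prod_{\alpha>0}\alpha(X)$ and $\rho=\sum_{\alpha>0}\alpha$. The spherical functions of the associated flat symmetric space are
\begin{equation}\label{def}
\psi_\lambda(X)=\int_K e^{\langle\lambda,\Ad(k)X\rangle}\,dk,\qquad \lambda,X\in\a,
\end{equation}
where $dk$ is the Haar probability measure. Harish-Chandra's formula \cite{HC} states that, for regular $\lambda$ and $X$,
\begin{equation}\label{HC}
\psi_\lambda(X)=\frac{c_\Sigma}{\pi(\lambda)\,\pi(X)}\,\sum_{w\in W}\epsilon(w)\,e^{\langle w\lambda,X\rangle},
\end{equation}
where $c_\Sigma>0$ is a constant and $\epsilon(w)=\det w$.

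The notation $f\asymp g$ means that $f/g$ lies between two positive constants which depend only on the root system.

\section{The conjectured estimate and earlier results}

The following statement was proposed in \cite{GS1} and proved there for $A_n$.

\begin{conj}[Graczyk--Sawyer]\label{conj}
For every complex semisimple group,
\begin{equation}\label{general}
\psi_\lambda(X)\asymp\frac{e^{\langle\lambda,X\rangle}}{\prod_{\alpha>0}\,(1+\alpha(\lambda)\,\alpha(X))},\qquad \lambda,X\in\overline{\a^+}.
\end{equation}
\end{conj}

The same authors later treated $A_n$ with any multiplicity $k>0$ in \cite{GS2}. In rank two, Stempak \cite{St} proved estimates of the Dirichlet heat kernel of the chamber which amount to \eqref{general} for $A_2$ and $B_2$, and Anker and Trojan \cite{AT} studied sharp bounds for the dihedral Dunkl kernels.

For all complex groups, upper bounds by products over the roots are due to Brumley, Marshall, Matz and Peterson \cite[Theorem 2.5]{BMMP} and to Li and Zhang \cite[Theorem 1.3]{LZ}. The latter bound covers all complex $\lambda$. For real $\lambda$ it contains the sum $\sum_{w\in W}\prod_{\alpha>0}(1+|\alpha(w\lambda)\,\alpha(X)|)^{-1}$, which can be of larger order than the single product in \eqref{general}.

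\section{The estimate in the case of the root system $A_n$}\label{An}

Put $N=n+1$. We work in $\a=\R^N$ with the standard inner product and without a trace condition, so that $\overline{\a^+}=\{x_1\geq\dots\geq x_N\}$ and $\pi(X)=\prod_{i<j}(x_i-x_j)$. Formula \eqref{def} becomes
\begin{equation}\label{defA}
\psi_\lambda(X)=\int_{U(N)}\exp\Big(\sum_{i,j}\lambda_i\,x_j\,|k_{ij}|^2\Big)\,dk,\qquad \lambda,X\in\R^N.
\end{equation}
We use the same symbol for vectors of any length, with $\psi=1$ for length $0$.

\begin{theorem}[Graczyk--Sawyer \cite{GS1}]\label{main}
For $\lambda_1\geq\dots\geq\lambda_N$ and $x_1\geq\dots\geq x_N$,
\begin{equation}\label{MAIN}
\psi_\lambda(X)\asymp\frac{e^{\langle\lambda,X\rangle}}{\prod_{i<j}\,(1+(\lambda_i-\lambda_j)\,(x_i-x_j))},
\end{equation}
with constants depending only on $N$.
\end{theorem}

The trace zero case is obtained by restriction. Extra coordinates on which $W$ acts trivially multiply both sides by the same exponential.

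As in \cite{GS1}, the theorem gives estimates for the spherical functions $\phi_\lambda$ of $G/K$ and for the flat and curved radial heat kernels $p_t^W$ and $\tilde p_t^W$.

\begin{corollary}[\cite{GS1}]\label{heat}
Let $d=\dim\a$. For $t>0$ and $\lambda,X,Y\in\overline{\a^+}$,
\begin{align*}
\phi_\lambda(e^X)&\asymp e^{\langle\lambda-\rho,X\rangle}\prod_{\alpha>0}\frac{1+\alpha(X)}{1+\alpha(\lambda)\,\alpha(X)},\\
p_t^W(X,Y)&\asymp\frac{t^{-d/2}\,e^{-|X-Y|^2/(4t)}}{\prod_{\alpha>0}\,(t+\alpha(X)\,\alpha(Y))},\\
\tilde p_t^W(X,Y)&\asymp t^{-d/2}\,e^{-|\rho|^2t-\rho(X+Y)-|X-Y|^2/(4t)}\prod_{\alpha>0}\frac{(1+\alpha(X))\,(1+\alpha(Y))}{t+\alpha(X)\,\alpha(Y)}.
\end{align*}
\end{corollary}

Indeed, let $J(X)=\prod_{\alpha>0}\alpha(X)/\sinh\alpha(X)\asymp e^{-\rho(X)}\prod_{\alpha>0}(1+\alpha(X))$. It is enough to insert \eqref{MAIN} in the standard formulas
\begin{align*}
\phi_\lambda(e^X)&=J(X)\,\psi_\lambda(X),\\
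p_t^W(X,Y)&=C\,t^{-d/2-\gamma}\,e^{-(|X|^2+|Y|^2)/(4t)}\,\psi_X(Y/(2t)),\\
\tilde p_t^W(X,Y)&=e^{-|\rho|^2t}\,J(X)\,J(Y)\,p_t^W(X,Y).
\end{align*}

We now list what the proof of Theorem \ref{main} uses. By \eqref{defA}, $\psi_\lambda(X)$ is positive, continuous, and symmetric in the coordinates of $\lambda$. Let $\one=(1,\dots,1)$. The rows and columns of the matrix $(|k_{ij}|^2)$ sum to $1$, so for $s\in\R$ and $\mu\in\R^N$,
\begin{gather}
\psi_{\lambda+s\one}(X)=e^{s\sum_j x_j}\,\psi_\lambda(X),\label{shiftl}\\
\psi_\lambda(X+s\one)=e^{s\sum_i\lambda_i}\,\psi_\lambda(X),\qquad \psi_\lambda(sX)=\psi_{s\lambda}(X),\label{shiftx}\\
|\log\psi_{\lambda+\mu}(X)-\log\psi_\lambda(X)|\leq\max_j|x_j|\,\sum_i|\mu_i|.\label{lip}
\end{gather}
In type $A$, \eqref{HC} is the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}
\begin{equation}\label{HCIZ}
\det\big(e^{\lambda_ix_j}\big)_{i,j=1}^N=\frac{\pi(\lambda)\,\pi(X)}{c_N}\,\psi_\lambda(X),\qquad c_N=\prod_{p=1}^{N-1}p!.
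\end{equation}
Finally, for a matrix $M$ of size $N\geq2$, the Desnanot--Jacobi identity, or Dodgson condensation \cite[Section 2.3]{Kr}, reads
\begin{equation}\label{DJ}
\det M\,\det M_{1,N}^{1,N}=\det M_N^N\,\det M_1^1-\det M_N^1\,\det M_1^N.
\end{equation}
Here subscripts indicate deleted rows, superscripts indicate deleted columns, and the empty determinant is $1$.

\subsection{Approximate condensation for $A_n$}

For $X\in\R^N$ with $N\geq2$, write
\begin{equation*}
X'=(x_1,\dots,x_{N-1}),\quad X''=(x_2,\dots,x_N),\quad X^\circ=(x_2,\dots,x_{N-1}),
\end{equation*}
and similarly for $\lambda$. Let $u=(\lambda_1-\lambda_N)\,(x_1-x_N)$.

\begin{proposition}\label{exact}
For all $\lambda,X\in\R^N$, ordered or not,
\begin{equation}\label{cond}
\frac{u}{N-1}\,\psi_\lambda(X)\,\psi_{\lambda^\circ}(X^\circ)
=\psi_{\lambda'}(X')\,\psi_{\lambda''}(X'')-\psi_{\lambda'}(X'')\,\psi_{\lambda''}(X').
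\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that $\pi(\lambda)\,\pi(X)\neq0$. Apply \eqref{DJ} to $M=(e^{\lambda_ix_j})$ and express each determinant by \eqref{HCIZ}. Then simplify, using $c_N\,c_{N-2}=(N-1)\,c_{N-1}^2$, the relation $\pi(X)\,\pi(X^\circ)=(x_1-x_N)\,\pi(X')\,\pi(X'')$, and the same relation for $\lambda$.
\end{proof}

The main point is that the negative term in \eqref{cond} may be dropped if $u$ is replaced by $1+u$.

\begin{proposition}\label{approx}
For $\lambda,X\in\overline{\a^+}\subset\R^N$,
\begin{equation*}
Q(\lambda,X):=(1+u)\,\frac{\psi_\lambda(X)\,\psi_{\lambda^\circ}(X^\circ)}{\psi_{\lambda'}(X')\,\psi_{\lambda''}(X'')}\asymp1.
\end{equation*}
\end{proposition}

\begin{proof}
(i) \emph{Separating the $\lambda_i$.} By \eqref{shiftx}, we have $Q(\lambda,X+s\one)=Q(\lambda,X)$ and $Q(\lambda,sX)=Q(s\lambda,X)$. Since $Q(\lambda,0)=1$, we may assume that $x_1=1$ and $x_N=0$.

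Now add $(N-1,N-2,\dots,0)$ to $\lambda$. By \eqref{lip}, the logarithm of each of the four spherical functions in $Q$ changes by at most $N^2$, while $1+u$ is multiplied by a number in $[1,N]$. We may therefore also assume that $\lambda_i-\lambda_{i+1}\geq1$ for all $i<N$. In other words,
\begin{equation}\label{gap}
\lambda'\geq\lambda''+\one\quad\hbox{coordinatewise}.
\end{equation}
In particular, $u\geq1$.

(ii) \emph{A monotone ratio} (after Khare and Tao \cite{KT}). For $\mu\in\R^{N-1}$, let
\begin{equation*}
R(\mu)=\psi_\mu(X')/\psi_\mu(X'').
\end{equation*}
Take $a>b$ and $\nu\in\R^{N-2}$, and apply \eqref{cond} with $(a,\nu,b)$ in place of $\lambda$. The left-hand side is positive, so $R(a,\nu)>R(\nu,b)$. As $R$ is symmetric, it is increasing in each coordinate.

(iii) \emph{No cancellation.} By \eqref{shiftl}, $R(\mu+\one)=e^{x_1-x_N}R(\mu)=e\,R(\mu)$. Hence (ii) and \eqref{gap} give $R(\lambda')\geq e\,R(\lambda'')$. Dividing \eqref{cond} by $\psi_{\lambda'}(X')\,\psi_{\lambda''}(X'')$, we obtain
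\begin{equation*}
\frac{u}{1+u}\;\frac{Q(\lambda,X)}{N-1}=1-\frac{R(\lambda'')}{R(\lambda')}\in[1-e^{-1},1].
\end{equation*}
Since $u\geq1$, this shows that $Q(\lambda,X)\asymp1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_\lambda(X)$ be the right-hand side of \eqref{MAIN}. For $N=0$ and $N=1$ we have $\psi=F$. For $N\geq2$, Proposition \ref{approx} and induction on $N$ give
\begin{equation*}
\psi_\lambda(X)\asymp\frac{F_{\lambda'}(X')\,F_{\lambda''}(X'')}{(1+u)\,F_{\lambda^\circ}(X^\circ)}=F_\lambda(X).
\end{equation*}
To check the equality, note that after simplifying the quotient of the three functions $F$, each factor $e^{\lambda_ix_i}$ occurs exactly once. So does the factor of each pair $i<j$ other than $(1,N)$. The factor of the pair $(1,N)$ is $1/(1+u)$.
\end{proof}

\section{Comparison with the proofs of Graczyk and Sawyer in \cite{GS1,GS2}}

Both earlier proofs insert the induction hypothesis in an $n$-fold integral over interlacing variables and then estimate that integral. In \cite{GS1}, it is approximately factored into $n$ one-dimensional integrals. The factors are regrouped into a recursion involving three consecutive ranks, valid when $x_1-x_2\geq x_{N-1}-x_N$. In \cite{GS2}, which covers all $k>0$, the domain of integration is split according to the largest gap of $X$.

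Proposition \ref{approx} plays the role of the recursion of \cite{GS1} and has a similar shape. Here it comes from the exact identity \eqref{cond}, so there is no iterated integral to estimate and no discussion of the gaps of $X$. Our argument is restricted to $k=1$, since it needs the determinant.

The monotonicity in step (ii), which is a property of ratios of generalized Vandermonde determinants, is not new. Both the result and the use of condensation for such inequalities are found in the work of Khare and Tao \cite[Sections 8 and 12]{KT}. What we add is the shift in step (i), which turns this monotonicity into the uniform bound of step (iii).

\section{An additional result: the other complex root systems}\label{other}

The shift of $\lambda$ is available for every root system. In place of \eqref{DJ}, we group the terms of \eqref{HC} along the cosets of a parabolic subgroup of $W$. This kind of descent is classical, and a refined form of it underlies the upper bounds of \cite{LZ}.

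\begin{theorem}\label{all}
Conjecture \ref{conj} is true. Consequently, Corollary \ref{heat} holds for every complex semisimple group.
\end{theorem}

\begin{proof}
Let $A(\lambda,X)=\sum_{w\in W}\epsilon(w)\,e^{\langle w\lambda,X\rangle}$ and $m(s)=s/(1+s)$. By continuity, it suffices to consider $\lambda,X\in\a^+$. For such a pair, \eqref{HC} shows that \eqref{general} is equivalent to
\begin{equation}\label{alt}
A(\lambda,X)\asymp e^{\langle\lambda,X\rangle}\prod_{\alpha>0}m(\alpha(\lambda)\,\alpha(X)).
\end{equation}
Components of $\lambda$ and $X$ orthogonal to all the roots multiply both sides of \eqref{alt} by the same factor, so it does not matter whether $\Sigma$ spans $\a$. We argue by induction on the rank, rank $0$ being trivial. Assume that $\Sigma$ spans $\a$. Let $(\alpha_i)$ be the simple roots and $(\omega_i)$ the dual basis.

(i) \emph{The shift.} By scaling, we may assume that $\max_i\alpha_i(X)=\alpha_q(X)=1$ for some $q$. Then $|X|$ is bounded. Let $L\geq1$ be a constant depending only on $\Sigma$, to be fixed below. By \eqref{def}, adding $L\sum_i\omega_i$ to $\lambda$ changes the logarithm of the left-hand side of \eqref{general} by a bounded amount. The same is clearly true of the right-hand side. We may thus assume that $\alpha_i(\lambda)\geq L$ for all $i$.

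Let $\Sigma_0$ be the subsystem with simple roots $\alpha_i$, $i\neq q$. Let $W_0$ be its Weyl group and $A_0$ its alternating sum. Each coset in $W_0\backslash W$ contains exactly one $w$ such that $w^{-1}\Sigma_0^+\subset\Sigma^+$ (see \cite[Section 1.10]{Hu}). If $W^0$ is the set of these elements, then
\begin{equation}\label{cosets}
A(\lambda,X)=\sum_{w\in W^0}\epsilon(w)\,A_0(w\lambda,X).
\end{equation}
Both $w\lambda$ and $X$ lie in the open positive chamber of $\Sigma_0$, so the induction hypothesis applies to each $A_0(w\lambda,X)$. Fix $w\in W^0\setminus\{id\}$ and put $D=|\lambda-w\lambda|$. Some simple root is negative on $w\lambda$, hence $D\geq L/\max_i|\alpha_i|$.

(ii) \emph{We have $\langle\lambda-w\lambda,X\rangle\geq c\,D$, with $c=c(\Sigma)>0$.} Since $\omega_j\in\overline{\a^+}$, the vector $\beta_j=\omega_j-w\omega_j$ is a non-negative combination of simple roots (see \cite[Section 1.12]{Hu}). Thus $\langle\beta_j,X\rangle$ is at least the coefficient of $\alpha_q$ in $\beta_j$. If this coefficient is $0$, then $\langle\beta_j,w\omega_j\rangle\geq0$ because $w\in W^0$, and
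\begin{equation*}
|\omega_j|^2=|w\omega_j+\beta_j|^2\geq|\omega_j|^2+|\beta_j|^2
\end{equation*}
forces $\beta_j=0$. There are finitely many triples $(q,w,j)$, so $\langle\beta_j,X\rangle\geq c\,|\beta_j|$ in all cases. The claim follows from $\lambda-w\lambda=\sum_j\alpha_j(\lambda)\,\beta_j$ and the triangle inequality.

(iii) \emph{The term $w=id$ dominates.} For $\alpha\in\Sigma_0^+$ we have $\alpha(\lambda)\geq1$, so $\alpha(w\lambda)\leq(1+|\alpha|\,D)\,\alpha(\lambda)$. The function $m$ is increasing and $m(as)\leq a\,m(s)$ for $a\geq1$. The induction hypothesis and (ii) therefore give
\begin{equation*}
0<\frac{A_0(w\lambda,X)}{A_0(\lambda,X)}\leq C\,(1+D)^\gamma\,e^{-cD},
\end{equation*}
where $C$ and $c$ do not depend on $L$. Fix $L$ so large that the right-hand side is at most $1/(2|W|)$ whenever $D\geq L/\max_i|\alpha_i|$. Then \eqref{cosets} yields
\begin{equation*}
A(\lambda,X)\asymp A_0(\lambda,X)\asymp e^{\langle\lambda,X\rangle}\prod_{\alpha\in\Sigma_0^+}m(\alpha(\lambda)\,\alpha(X)).
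\end{equation*}
A positive root $\alpha\notin\Sigma_0$ satisfies $\alpha(\lambda)\,\alpha(X)\geq\alpha_q(\lambda)\,\alpha_q(X)\geq1$, so its factor in \eqref{alt} lies in $[1/2,1]$. This proves \eqref{alt}.
\end{proof}

\end{document}
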